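\documentclass[10pt]{article}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\deriv}[3][]{\frac{d^{#1}{#2}}{d{#3}^{#1}}}
\newcommand{\PIV}{\mbox{\rm P$_{\rm IV}$}}
\newcommand{\dPI}{\mbox{\rm dP$_{\rm I}$}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Generalized Freud Weight Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main result of Clarkson, Jordaan and Kelil on the polynomials orthogonal with respect to
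\[ w(x;t)=|x|^{2\la+1}\exp\left(-x^4+tx^2\right),\qquad x\in\R, \]
for all $\la>-1$ and $t\in\R$. The recurrence coefficients, which solve the fourth Painlev\'e equation, are obtained in terms of Wronskians of parabolic cylinder functions from Abel's formula. The differential-difference equation and the differential equation for the polynomials follow from one integration by parts and comparisons of coefficients. Neither bilinear determinant identities nor compatibility conditions for ladder operators are needed.
\end{abstract}

\section{Introduction}
For $\la>-1$ and $t\in\R$, consider the generalized Freud weight
\begin{equation}\label{weight}
w(x;t)=|x|^{2\la+1}e^{-v(x)},\qquad v(x)=x^4-tx^2,\qquad x\in\R,
\end{equation}
and let $S_n=S_n(x;t)$ be the monic polynomial of degree $n$ determined by
\[ \ip{S_m}{S_n}=h_n\delta_{mn},\qquad \ip{f}{g}=\int_{-\infty}^{\infty}f(x)g(x)\,w(x;t)\,dx. \]
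As for any even weight (cf.~\cite{Chihara}), $S_n$ has the parity of $n$ and
\begin{equation}\label{rr}
xS_n=S_{n+1}+\be_nS_{n-1},\qquad n\geq0,
\end{equation}
where $\be_n=\be_n(t;\la)=h_n/h_{n-1}>0$ for $n\geq1$. We set $\be_n=0$ for $n\leq0$ and $S_n=0$ for $n<0$.

Nonlinear equations for the recurrence coefficients of such weights appear in the work of Shohat \cite{Shohat} and Freud \cite{Freud}. Their connection with the fourth Painlev\'e equation (\PIV)
\begin{equation}\label{PIV}
\deriv[2]{q}{z}=\frac{1}{2q}\left(\deriv{q}{z}\right)^2+\frac32q^3+4zq^2+2(z^2-A)q+\frac{B}{q}
\end{equation}
is discussed by Fokas, Its and Kitaev \cite{FIK} and by Magnus \cite{Magnus}. The main result of Clarkson, Jordaan and Kelil \cite[\S\S4.2--4.4]{CJK} for the weight \eqref{weight} consists of the following statements:
\begin{itemize}
\item[(a)] $\be_n$ is the logarithmic derivative of a ratio of Wronskians of parabolic cylinder functions;
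\item[(b)] $\be_n$ satisfies the first discrete Painlev\'e equation (\dPI) and, after scaling, \PIV;
\item[(c)] $S_n$ satisfies an explicit differential-difference equation;
\item[(d)] $S_n$ satisfies an explicit linear differential equation of second order.
\end{itemize}

In \cite{CJK}, statement (b) is quoted from Filipuk, Van Assche and Zhang \cite{FVZ}, and (a) is inferred by matching the parameters in \PIV\ with those of its known special function solutions. A direct proof of (a) was later given by Clarkson and Jordaan \cite[\S2]{CJ21}, see also Clarkson, Jordaan and Loureiro \cite[\S3]{CJL}. It expresses $\be_n$ through three Hankel determinants, factorizes each into two Wronskians, and then applies two bilinear Wronskian identities from \cite{VD}.

Statements (c) and (d) are derived in \cite{CJK} by the ladder operator method of Chen and Ismail \cite{CI} and Chen and Feigin \cite{CF}, see also Zhu and Chen \cite{ZC}. The Christoffel--Darboux formula gives a lowering relation whose coefficients are integrals, some with a singular kernel. A compatibility condition turns this into a raising relation, the two relations are composed, and the integrals are evaluated. In \cite[\S2]{CJK} this is done under an assumption which amounts to $\la\geq0$. Alternatively, (c) and \dPI\ can be obtained by Shohat's method, in which the Fourier coefficients of $xS_n'$ are computed from the expansion of $x^4S_n$, see \cite[\S4.5]{CJK} and \cite[\S4]{CJL}.

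The purpose of this paper is to prove (a)--(d), for all $\la>-1$, with less machinery. There are three observations. First, the orthogonality conditions for $S_n$ form a linear differential equation in $t$ for the moments, so that (a) is Abel's formula for the Wronskian. Second, the Dunkl derivative of $S_n$ is the part of $v'S_n$ of degree less than $n$ in the basis $\{S_k\}$, which gives (c) and \dPI\ together. Third, there is a symmetric second-order operator that does not raise the degree of $S_n$, so that (d) can be proved much as for the classical orthogonal polynomials. The two operators are studied in \S\ref{sec:ops}, and (a)--(d) are proved in \S\ref{sec:gf} as Theorems \ref{thm:W}, \ref{thm:P}, \ref{thm:dde} and \ref{thm:ode}. The only facts we quote are \eqref{rr} and the integral representation \eqref{Dnu} of the parabolic cylinder function.

\section{Semi-classical polynomials and the Dunkl operator}\label{sec:ops}
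A prime denotes differentiation with respect to $x$, and we use the abbreviations
\begin{equation}\label{abbr}
\theta_n=(\la+\tfrac12)[1-(-1)^n],\qquad \ga_n=n+\theta_n,\qquad c_n=\be_n+\be_{n+1}-\tfrac12t.
\end{equation}
Write $S_n=x^n-p_nx^{n-2}+\cdots$, with $p_0=p_1=0$. The coefficient of $x^{n-1}$ in \eqref{rr} shows that
\begin{equation}\label{bp}
\be_n=p_{n+1}-p_n.
\end{equation}
The Dunkl operator \cite{Dunkl} is defined by
\[ \cD f(x)=f'(x)+(\la+\tfrac12)\,\frac{f(x)-f(-x)}{x}. \]
Thus $\cD f=f'+\theta_nf/x$ if $f$ has the parity of $n$, and in particular $\cD x^k=\ga_kx^{k-1}$. Its role in the theory of symmetric semi-classical polynomials has been studied by Sghaier \cite{Sghaier}. We need only its standard rule for integration by parts.

\begin{lemma}\label{lem:parts}
For all polynomials $f$ and $g$,
\begin{equation}\label{parts}
\ip{\cD f}{g}+\ip{f}{\cD g}=\ip{v'f}{g}.
\end{equation}
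\end{lemma}
\begin{proof}
It suffices to take $f=x^j$ and $g=x^k$. If $j+k$ is even, all three terms vanish by parity. If $j+k$ is odd, then $s=\ga_j+\ga_k=j+k+2\la+1$ is positive, and the two sides differ by $2\int_0^\infty(x^se^{-v})'\,dx=0$.
\end{proof}

\begin{lemma}\label{lem:D}
For $n\geq1$,
\begin{equation}\label{DS}
\cD S_n=4\be_n\left(c_nS_{n-1}+\be_{n-1}xS_{n-2}\right).
\end{equation}
\end{lemma}
\begin{proof}
If $\deg g<n$, then \eqref{parts} gives $\ip{\cD S_n}{g}=\ip{v'S_n}{g}$. Hence $\cD S_n$ is the orthogonal projection of $v'S_n=4x(x^2-\tfrac12t)S_n$ onto the polynomials of degree less than $n$. By \eqref{rr},
\begin{align*}
v'S_n&=4x\left(S_{n+2}+c_nS_n+\be_n\be_{n-1}S_{n-2}\right)\\
&=4\left(xS_{n+2}+c_nS_{n+1}\right)+4\be_n\left(c_nS_{n-1}+\be_{n-1}xS_{n-2}\right).
\end{align*}
In the last line, the first bracket is orthogonal to those polynomials and the second is one of them.
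\end{proof}

\begin{corollary}\label{cor:coef}
For $n\geq0$,
\begin{align}
\ga_n&=4\be_n\left(\be_{n-1}+\be_n+\be_{n+1}-\tfrac12t\right),\label{string}\\
2p_{n+1}&=\ga_{n+1}\be_n+4\be_{n-1}\be_n\be_{n+1}.\label{sum}
\end{align}
\end{corollary}
\begin{proof}
By \eqref{rr} and \eqref{DS}, $\cD S_n=4\be_n(c_n+\be_{n-1})S_{n-1}+4\be_n\be_{n-1}\be_{n-2}S_{n-3}$ for $n\geq1$. The coefficient of $x^{n-1}$ gives \eqref{string}. For $n\geq3$, the coefficient of $x^{n-3}$ then gives
\[ -(\ga_n-2)p_n=-\ga_np_{n-1}+4\be_n\be_{n-1}\be_{n-2}, \]
which by \eqref{bp} is \eqref{sum} with $n-1$ in place of $n$. The remaining cases read $0=0$ or $2p_2=2\be_1$.
\end{proof}

Now fix $n\geq1$ and put
\[ \cL_n=(\cD-v')\cD+\ga_n(4x^2-2t). \]
This operator is symmetric on polynomials, because $\ip{(\cD-v')\cD f}{g}=-\ip{\cD f}{\cD g}$ by \eqref{parts}. If $k$ has the parity of $n$, then $\ga_n-\ga_k=n-k$ and so
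\begin{equation}\label{Lmon}
\cL_nx^k=(n-k)(4x^2-2t)x^k+\ga_k\ga_{k-1}x^{k-2}.
\end{equation}
Since $\ga_k\ga_{k-1}=k(k-1)+(2\la+1)k-\theta_k$, it follows that for $f$ of the parity of $n$
\begin{equation}\label{Ldiff}
x\cL_nf=xf''+\left(2\la+1-4x^4+2tx^2\right)f'+\left(4nx^3-2ntx-\frac{\theta_n}{x}\right)f.
\end{equation}

\begin{lemma}\label{lem:L}
For $n\geq1$,
\begin{equation}\label{LS}
\cL_nS_n+8p_{n+1}S_n=8\be_nxS_{n-1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $U=\cL_nS_n-8\be_nxS_{n-1}$, which has the parity of $n$. By \eqref{Lmon}, $U$ has degree at most $n$ and its coefficient of $x^n$ is $-8p_n-8\be_n=-8p_{n+1}$. If $k<n$ has the parity of $n$, then by symmetry and \eqref{Lmon}
\[ \ip{U}{x^k}=\ip{S_n}{\cL_nx^k}-8\be_n\ip{S_{n-1}}{x^{k+1}}=(8h_n-8\be_nh_{n-1})\,\delta_{k,n-2}=0. \]
So $U$ is orthogonal to all polynomials of degree less than $n$, and therefore $U=-8p_{n+1}S_n$.
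\end{proof}

\begin{remark}
For $\la=-\tfrac12$ we have $\cD=d/dx$, and Lemma \ref{lem:D} reduces to the familiar quasi-orthogonality argument, cf.~\cite{BN,Shohat}. The Dunkl operator makes the general case equally short. On functions of the parity of $n$, the operator $-\cL_n$ is conjugate to a quasi-exactly solvable sextic oscillator, and the choice of the coefficient of $x^2$ which makes a space of polynomials invariant is taken from that theory, see Turbiner \cite{Turbiner}. Lemma \ref{lem:L} says that $S_n$ fails to be an eigenfunction by a single term.
\end{remark}

\section{The generalized Freud weight}\label{sec:gf}
\subsection{The moments and their Wronskians}
For $\nu<0$ the parabolic cylinder function is given by \cite[\S12.5(i)]{DLMF}
\begin{equation}\label{Dnu}
D_\nu(\xi)=\frac{\exp(-\tfrac14\xi^2)}{\Gamma(-\nu)}\int_0^\infty s^{-\nu-1}\exp\left(-\tfrac12s^2-\xi s\right)ds.
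\end{equation}
The substitution $s=\sqrt2\,x^2$ therefore shows that the total mass of \eqref{weight} is
\[ \phi_\la(t)=\int_{-\infty}^{\infty}w(x;t)\,dx
=\frac{\Gamma(\la+1)}{2^{(\la+1)/2}}\exp\left(\tfrac18t^2\right)D_{-\la-1}\big(-\tfrac12\sqrt2\,t\big). \]
With superscripts denoting derivatives in $t$, define $\tau_0(t;\la)=1$ and the Wronskians
\begin{equation}\label{tau}
\tau_m(t;\la)=\mathcal{W}\left(\phi_\la,\phi_\la^{(1)},\ldots,\phi_\la^{(m-1)}\right)
=\det\left[\phi_\la^{(j+k)}\right]_{j,k=0}^{m-1},\qquad m\geq1.
\end{equation}
Differentiation under the integral sign, which the factor $\exp(-x^4)$ justifies, gives
\begin{equation}\label{gram}
\phi_{\la+\ep}^{(j+k)}(t)=\ip{x^{2j+\ep}}{x^{2k+\ep}},\qquad \ep=0,1.
\end{equation}
Hence $\tau_m(t;\la+\ep)$ is the Gram determinant of linearly independent functions, and so is positive.

\subsection{The recurrence coefficients}
\begin{theorem}\label{thm:W}
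For $\la>-1$, $t\in\R$ and $m\geq0$, the coefficients in \eqref{rr} are
\begin{equation}\label{Wform}
\be_{2m}=\deriv{}{t}\ln\frac{\tau_m(t;\la+1)}{\tau_m(t;\la)},\qquad
\be_{2m+1}=\deriv{}{t}\ln\frac{\tau_{m+1}(t;\la)}{\tau_m(t;\la+1)}.
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{bp} it suffices to prove that
\begin{equation}\label{abel}
p_{2m+\ep}=\deriv{}{t}\ln\tau_m(t;\la+\ep),\qquad \ep=0,1,
\end{equation}
which is trivial for $m=0$. For $m\geq1$, write $S_{2m+\ep}=x^{2m+\ep}-\sum_{k=0}^{m-1}s_k(t)x^{2k+\ep}$. By \eqref{gram}, the conditions $\ip{S_{2m+\ep}}{x^{2j+\ep}}=0$ say that the functions $y=\phi_{\la+\ep}^{(j)}$, $0\leq j<m$, all satisfy
\begin{equation}\label{tode}
y^{(m)}=s_{m-1}(t)\,y^{(m-1)}+\cdots+s_0(t)\,y.
\end{equation}
Differentiating their Wronskian replaces its last row $y^{(m-1)}$ by $y^{(m)}$, and by \eqref{tode} this multiplies the determinant by $s_{m-1}=p_{2m+\ep}$. This is Abel's formula, and it proves \eqref{abel}.
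\end{proof}

\begin{theorem}\label{thm:P}
For $\la>-1$, $t\in\R$ and $n\geq1$, the coefficients in \eqref{rr} satisfy \dPI\ in the form
\begin{equation}\label{dPI}
\be_{n+1}+\be_n+\be_{n-1}=\tfrac12t+\frac{2n+(2\la+1)[1-(-1)^n]}{8\be_n},
\end{equation}
and the differential equation
\begin{equation}\label{bode}
\deriv[2]{\be_n}{t}=\frac{1}{2\be_n}\left(\deriv{\be_n}{t}\right)^2+\tfrac32\be_n^3-t\be_n^2
+\left(\tfrac18t^2-\tfrac12A\right)\be_n+\frac{B}{16\be_n},
\end{equation}
where
\begin{equation}\label{AB}
(A,B)=\begin{cases}\left(-2\la-m-1,\,-2m^2\right),& n=2m,\\[2pt]
\left(\la-m,\,-2(\la+m+1)^2\right),& n=2m+1.\end{cases}
\end{equation}
Equation \eqref{bode} is \PIV\ \eqref{PIV} for $q=2\be_n$ and $z=-\tfrac12t$.
\end{theorem}
\begin{proof}
Equation \eqref{dPI} is \eqref{string}. The coefficients of $S_n$ are smooth in $t$, by Cramer's rule applied to \eqref{tode}. As $\partial S_n/\partial t$ has degree less than $n$, we have $dh_n/dt=\ip{xS_n}{xS_n}=(\be_n+\be_{n+1})h_n$, and so
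\begin{equation}\label{volterra}
\deriv{\be_n}{t}=\be_n(\be_{n+1}-\be_{n-1}),
\end{equation}
which also holds for $n=0$. Put $u=\be_n-\tfrac14t$. Equations \eqref{string} and \eqref{volterra}, taken first at $n\pm1$ and then at $n$, give
\begin{gather*}
\pm\deriv{\be_{n\pm1}}{t}=\be_{n\pm1}(\be_{n\pm2}-\be_n)=\tfrac14\ga_{n\pm1}+u^2-(\be_{n\pm1}+u)^2,\\
2(\be_{n\pm1}+u)=\be_n+\frac{\ga_n}{4\be_n}\pm\deriv{}{t}\ln\be_n.
\end{gather*}
Substitute the second line into the first and add the results for the two signs. By \eqref{volterra} we obtain
\[ \deriv[2]{}{t}\ln\be_n=\tfrac14(\ga_{n+1}+\ga_{n-1})+2u^2
-\frac12\left(\be_n+\frac{\ga_n}{4\be_n}\right)^2-\frac12\left(\deriv{}{t}\ln\be_n\right)^2. \]
Multiplied by $\be_n$, this is \eqref{bode} with $A=\tfrac12(\ga_n-\ga_{n+1}-\ga_{n-1})$ and $B=-\tfrac12\ga_n^2$. These are the values \eqref{AB}, since $\ga_{2m}=2m$ and $\ga_{2m+1}=2(\la+m+1)$.
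\end{proof}

\begin{remark}
For weights $e^{tx}w_0(x)$, it is well known that the Hankel determinant is a Wronskian whose logarithmic derivative yields the diagonal recurrence coefficient, see \cite{CJ14} and \cite[\S4.9]{VA}. The proof of Theorem \ref{thm:W} applies this idea to the even and odd polynomials separately. The saving over \cite{CJ21,CJL} comes from treating $\be_n$ as the difference \eqref{bp} rather than as a quotient of determinants. In Theorem \ref{thm:P}, the derivation of the Volterra equation \eqref{volterra} and its combination with \dPI\ follow \cite{Magnus} and \cite[\S3]{FVZ}. We have only arranged the elimination symmetrically in $n\pm1$, so that the cross terms cancel.
\end{remark}

\subsection{The differential-difference equation}
\begin{theorem}\label{thm:dde}
For $\la>-1$, $t\in\R$ and $n\geq0$, and with $c_n$ and $\theta_n$ as in \eqref{abbr},
\begin{equation}\label{dde}
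xS_n'=-\left(4\be_nx^2+\theta_n\right)S_n+4\be_nx\left(x^2+c_n\right)S_{n-1}.
\end{equation}
\end{theorem}
\begin{proof}
The case $n=0$ is trivial. For $n\geq1$, insert $\cD S_n=S_n'+\theta_nS_n/x$ and $\be_{n-1}S_{n-2}=xS_{n-1}-S_n$ in \eqref{DS}.
\end{proof}

\subsection{The differential equation}
\begin{theorem}\label{thm:ode}
For $\la>-1$, $t\in\R$ and $n\geq0$, we have the identity of rational functions
\begin{equation}\label{ode}
xS_n''+R_nS_n'+T_nS_n=0,
\end{equation}
where, with $c_n$ and $\theta_n$ as in \eqref{abbr},
\begin{subequations}
\begin{align}
R_n&=-4x^4+2tx^2+2\la+1-\frac{2x^2}{x^2+c_n},\\
T_n&=4nx^3+\kappa_nx-\frac{\theta_n}{x}-\frac{8\be_nx^3+2\theta_nx}{x^2+c_n},\\
\kappa_n&=16\be_nc_nc_{n-1}+4\left[1+(2\la+1)(-1)^n\right]\be_n+2t\theta_n.\label{kappa}
\end{align}
\end{subequations}
\end{theorem}
\begin{proof}
The case $n=0$ is trivial, as $T_0=0$. For $n\geq1$, \eqref{LS} and \eqref{dde} give
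\[ x\cL_nS_n+8p_{n+1}xS_n=8\be_nx^2S_{n-1}=\frac{2x}{x^2+c_n}\left[xS_n'+\left(4\be_nx^2+\theta_n\right)S_n\right]. \]
By \eqref{Ldiff}, this is \eqref{ode} with
\begin{equation}\label{kappa2}
\kappa_n=8p_{n+1}-2nt.
\end{equation}
It remains to put this constant in the form \eqref{kappa}. Expanding $c_nc_{n-1}$ and using \eqref{string}, and then \eqref{sum}, we find
\[ 16\be_nc_nc_{n-1}=4\ga_n\left(\be_n-\tfrac12t\right)+16\be_{n-1}\be_n\be_{n+1}
=8p_{n+1}-2t\ga_n-4(\ga_{n+1}-\ga_n)\be_n. \]
Since $\ga_n=n+\theta_n$ and $\ga_{n+1}-\ga_n=1+(2\la+1)(-1)^n$, the two forms agree.
\end{proof}

\section{Conclusion}
We have recovered, for the whole range $\la>-1$, the Wronskian formulas, the Painlev\'e equations, the differential-difference equation and the differential equation of \cite{CJK}. The Wronskian formulas require only the derivative of a determinant, and are independent of the theory of \PIV. The singularity of the weight at the origin is dealt with once, in Lemma \ref{lem:parts}, and the differential equation is obtained without the Christoffel--Darboux formula, a raising relation or a compatibility condition. The proof also explains the least transparent coefficient in that equation: by \eqref{abel} and \eqref{kappa2}, the cubic expression \eqref{kappa} equals $-2nt$ plus eight times the logarithmic derivative of a single Wronskian \eqref{tau}.

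\end{document}
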